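\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Multivalued Treatments with Limited Instrument Support:\\ Sharp Bounds on the Average Treatment Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper derives sharp bounds on average treatment effects when agents choose among three or more treatments by utility maximization and the instruments have limited support. Suppose that the thresholds vary over a convex set with nonempty interior. We show that the share of agents who would take a given treatment at some value of the instruments is point identified, together with their outcome distribution, even if no single value makes them all take it. This extends the bounds of Heckman and Vytlacil (2001) to any number of treatments. Unlike in the binary case, the bounds can be strictly tighter than those of Manski (1990), and they can reduce to a point when his are nearly uninformative. We also give a necessary and sufficient condition for nonconvex supports, and we derive sharp bounds for a single continuous instrument.
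\end{abstract}

\section{Introduction}

Instruments are seldom strong enough to move every agent into and out of a treatment. The average treatment effect (ATE) is then only partially identified, and researchers need to know how much the data say about it. For a binary treatment chosen by a threshold-crossing rule, Heckman and Vytlacil (1999, 2001) give a complete answer. The data reveal the outcomes of those who take a treatment at the instrument value most favorable to it, and they say nothing about the others. The resulting bounds are sharp and coincide with the instrumental variable bounds of Manski (1990).

In this paper, we study the same question for several unordered treatments, such as types of preschool or college (Kline and Walters, 2016; Mountjoy, 2022). The standard selection model is a multinomial choice model with additive utilities. In this model, large support conditions identify the ATE (Heckman et al., 2008; Lee and Salani\'e, 2018), and local variation identifies the marginal treatment effect (MTE) inside the support of the thresholds (Tsuda, 2022). With limited support, sharp bounds are known in closed form when each treatment has one instrument value that is most favorable to it for all agents (Bai et al., 2026). Such a value exists when treatment-specific instruments have rectangular support. It often does not exist when the instruments are tied together, as are subsidies paid from one budget. To our knowledge, sharp bounds on the ATE with continuous instruments have remained unknown in this case.

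We obtain these bounds for any number of treatments and any convex support of the thresholds with nonempty interior. Call an agent an \emph{ever-taker} of a treatment if she would take it at some point of the support, and a \emph{never-taker} otherwise. We show that the share of ever-takers and the distribution of their potential outcome are point identified. Hence, for outcomes in $[0,1]$, the identified set of the ATE between two treatments is an interval whose length is the sum of the two never-taker shares. The ATE is point identified if and only if both shares are zero, which does not require any propensity score to approach one.

The main difficulty is that different ever-takers take the treatment at different instrument values. They form a union of a continuum of overlapping groups, and we observe each group only separately. When we move from one instrument value to another, some agents enter the treatment while others leave it, so a comparison of the two values reveals only a net flow.

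We overcome this difficulty in two steps. The first step is the idea of Tsuda (2022): the indirect flows caused by one threshold can be offset by the flows caused by another, so suitable derivatives measure the flow across a single margin. He applies it at one point to obtain the MTE. The second step assigns each ever-taker to one instrument value, namely the closest one to a reference point at which she is willing to take the treatment. Under convexity, the agents assigned to a given value are exactly those counted by certain derivatives at that value. Integrating the derivatives therefore counts every ever-taker once.

We add two results for other supports. For nonconvex supports with regular boundary, we show that the bounds keep the same form if and only if the support contains a set of points that we call its corners. For a single continuous instrument that shifts utilities proportionally, gross flows are not observed, and we derive the sharp bounds from net flows. With three treatments, these results together cover every compact convex support, under a mild condition on densities when the support is a segment.

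Section 2 sets up the model. Section 3 presents the bounds for three treatments, and Section 4 discusses the identification of the thresholds. Section 5 compares our results with earlier work. Section 6 treats any number of treatments and other supports, and Section 7 concludes. Appendix A contains the proofs, and Appendix B gives an example.

\textbf{Notation.} Inequalities between vectors hold componentwise. For a set of coordinates $S$, we write $v_S$ for the subvector in $S$ and $v_{-S}$ for the rest. We write $1\{\cdot\}$ for the indicator function, and $x^+$ and $x^-$ for the positive and negative parts of $x$.

\section{Model}

The treatments are $k=0,\dots,K-1$, and we put $d:=K-1$. Let $Y_k$ be the potential outcome of treatment $k$ and $D_k$ the indicator that it is taken. We observe the instruments $Z$, the treatment $D$ and the outcome $Y=\sum_kD_kY_k$. Covariates are held fixed throughout.

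\subsection{Selection Model and Basic Assumptions}

An agent chooses
\begin{equation}\label{eq:model}
D=\arg\max_k\,\{U_k-R_k(Z)\},\qquad U_0=R_0=0,
\end{equation}
where $U=(U_1,\dots,U_d)$ is unobserved. We call $R(Z)=(R_1(Z),\dots,R_d(Z))$ the thresholds and denote their support by $\mathcal R\subset\mathbb R^d$.

\begin{assumption}[Independence]\label{as:ind}
$(Y_0,\dots,Y_{K-1},U)$ is independent of $Z$.
\end{assumption}

\begin{assumption}[Continuous Heterogeneity]\label{as:cont}
$U$ has a density on $\mathbb R^d$.
\end{assumption}

\begin{assumption}[Bounded Outcomes]\label{as:bdd}
Each $Y_k$ lies in a known compact set $\mathcal Y$ with smallest element $y_L$ and largest element $y_U>y_L$.
\end{assumption}

These assumptions leave the dependence between $U$ and the potential outcomes unrestricted. Assumption \ref{as:cont} rules out ties and imposes no smoothness. Assumption \ref{as:bdd} is needed for finite bounds on means.

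A \emph{structure} is a joint distribution of $(Y_0,\dots,Y_{K-1},U)$ that satisfies these assumptions. The \emph{identified set} of a parameter is the set of its values over all structures that generate the observed distribution of $(Y,D,Z)$. We treat $R(\cdot)$ as known. Section 4 shows that this involves no loss when the instruments are treatment-specific.

For each treatment $k$, define
\[
V_k:=(U_j-U_k)_{j\ne k},\qquad Q_k(Z):=(R_j(Z)-R_k(Z))_{j\ne k}.
\]
Then $D_k=1\{V_k<Q_k(Z)\}$ almost surely. The support $\mathcal Q_k$ of $Q_k(Z)$ is the image of $\mathcal R$ under an invertible linear map. For a bounded measurable function $G$, Assumption \ref{as:ind} gives
\begin{equation}\label{eq:M}
M_k^G(q):=E[G(Y_k)1\{V_k<q\}]=E[G(Y)D_k\mid Q_k(Z)=q].
\end{equation}
The second equality holds for almost every value of $Q_k(Z)$. Because $M_k^G$ is continuous, it is identified on all of $\mathcal Q_k$.

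\section{Identification}

In this section we take $K=3$. Then $Q_0=(R_1,R_2)$, $Q_1=(-R_1,R_2-R_1)$ and $Q_2=(-R_2,R_1-R_2)$.

\subsection{Ever-Takers and Never-Takers}

An agent is an ever-taker of treatment $k$ if $V_k$ lies in
\[
\mathcal A_k:=\{v:\ v<q\text{ for some }q\in\mathcal Q_k\}.
\]
Define
\[
\nu_k(B):=\Pr(Y_k\in B,\ V_k\in\mathcal A_k),\qquad n_k:=1-\nu_k(\mathcal Y),\qquad e_k:=\int y\,d\nu_k(y).
\]
Thus $n_k$ is the share of never-takers. The same definitions apply to any $K$.

The outcome $Y_k$ of a never-taker is never observed, so the identified set of $E[Y_k]$ always has length at least $n_k(y_U-y_L)$. The question is whether anything else is unknown. With a binary treatment, $\mathcal A_k$ is a half-line, and $\nu_k$ is observed directly at an endpoint of the support. With three treatments, $\mathcal A_k$ is a union of quadrants, and in general no instrument value selects all of it.

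\subsection{Illustration}

Let $\mathcal R=\{r\ge0:\ 1-\delta\le r_1+r_2\le1\}$ for a small $\delta>0$. We may think of two fees whose sum is nearly fixed. Let $\mathcal Y=[0,1]$. To simplify the comparison, suppose that the potential outcomes happen to be independent of $U$, which the researcher does not know. In both cases below, everyone takes treatment 1 at $r=(0,1)$. Hence only $E[Y_0]$ is in doubt in the ATE $E[Y_1-Y_0]$.

\subsubsection{Case 1: $U$ is uniform on the unit square}

The propensity score of treatment 0 is $r_1r_2\le1/4$, so the bounds of Manski (1990) have length $3/4$. The local argument identifies the MTE for the agents with $U\in\mathcal R$, whose share is below $\delta$. The ever-takers are those with $U_1+U_2<1$. By Theorem \ref{th:three} below, the sharp bounds have length $1/2$, however small $\delta$ is.

\subsubsection{Case 2: $U$ is uniform on $\{u\ge0:u_1+u_2\le1\}$}

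The propensity score is now $2r_1r_2\le1/2$, and Manski's bounds have length $1/2$. The share of agents with $U\in\mathcal R$ is below $2\delta$. However, there are no never-takers, and the ATE is point identified.

\subsection{Identification Result}

\begin{assumption}[Convex Support]\label{as:convex}
$\mathcal R$ is compact and convex and has nonempty interior.
\end{assumption}

Nonempty interior means that the thresholds can be varied separately, at least locally. Assumption \ref{as:convex} allows the support to be arbitrarily small.

Fix $k$. Let $b(s):=\max\{q_2:(s,q_2)\in\mathcal Q_k\}$ be the upper boundary of $\mathcal Q_k$. Let $s_0$ be a maximizer of $b$, and let $s_1$ be the largest first coordinate in $\mathcal Q_k$. We write $\partial_1M_k^G$ for the version of the partial derivative in $q_1$ that is continuous in $q_2$. Lemma \ref{le:deriv} shows that, for almost every $q_1$, it is identified up to the boundary of $\mathcal Q_k$.

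\begin{theorem}\label{th:three}
Let $K=3$, and let Assumptions \ref{as:ind}--\ref{as:bdd} and \ref{as:convex} hold.
\begin{enumerate}
\item[(a)] Each $\nu_k$ is point identified. For every bounded measurable $G$,
\begin{equation}\label{eq:three}
\int G\,d\nu_k=M_k^G(s_0,b(s_0))+\int_{s_0}^{s_1}\partial_1M_k^G(s,b(s))\,ds.
\end{equation}
\item[(b)] The identified set of the vector of marginal distributions of the potential outcomes consists of all vectors $(\nu_k+n_kH_k)_k$, where the $H_k$ are arbitrary distributions on $\mathcal Y$.
\item[(c)] For $j\ne k$, the identified set of $E[Y_k-Y_j]$ is
\[
\big[\,e_k-e_j+n_ky_L-n_jy_U,\ \ e_k-e_j+n_ky_U-n_jy_L\,\big].
\]
\end{enumerate}
\end{theorem}

Setting $G(y)=1$ and $G(y)=y$ in \eqref{eq:three} gives $1-n_k$ and $e_k$. Part (b) also determines the identified set of quantile treatment effects and of any other function of the marginal distributions.

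To understand \eqref{eq:three}, move $q$ along the boundary from $(s_0,b(s_0))$ to $(s_1,b(s_1))$. The rise in $q_1$ draws agents into treatment $k$ from one rival treatment. The fall in $q_2$ sends other agents to the second rival. The derivative along the boundary mixes these flows, while $\partial_1M_k^G$ measures the inflow alone. Each ever-taker either takes $k$ at the start or enters exactly once on the way.

For $k=1$, we have $\partial/\partial q_1=-(\partial/\partial r_1+\partial/\partial r_2)$. A fall in $r_1$ alone would attract agents from both other treatments. An equal fall in $r_2$ cancels the flow from treatment 2. This is the correction for indirect effects in Tsuda (2022), written on the scale of utilities.

\section{Identification of the Thresholds}

The bounds require the thresholds only up to location and a common scale. Treatment-specific instruments provide this information without large support. The next result holds for any $K\ge3$. Let $P_k(z):=\Pr(D=k\mid Z=z)$.

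\begin{assumption}\label{as:thr}
$Z=(Z_1,\dots,Z_d)$, and each $R_k$ is a continuously differentiable function of $Z_k$ alone with positive derivative. The support of $Z$ is the closure of a connected open set $\mathcal Z^\circ$. On $\mathcal Z^\circ$, the $P_k$ are continuously differentiable, and $\partial P_j/\partial z_k\ne0$ for distinct $j,k\ge1$.
\end{assumption}

\begin{theorem}\label{th:thr}
Let Assumptions \ref{as:ind}, \ref{as:cont} and \ref{as:thr} hold, with $R$ unknown. Then, on $\mathcal Z^\circ$,
\begin{equation}\label{eq:ratio}
\frac{R_k'(z_k)}{R_j'(z_j)}=\frac{\partial P_j(z)/\partial z_k}{\partial P_k(z)/\partial z_j}\qquad\text{for distinct }j,k\ge1,
\end{equation}
and $R$ is identified up to location and a common positive scale. The identified sets for the distributions of the potential outcomes are the same as when $R$ is known.
\end{theorem}

Identification from the symmetry behind \eqref{eq:ratio} is not new; see Allen and Rehbeck (2019), and compare the density ratio in Tsuda (2022). We include the result to show that no step of our argument needs large support. It also makes the shape of $\mathcal R$ verifiable from the data. If the $R_k$ are linear, a convex support of $Z$ gives a convex $\mathcal R$.

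\section{Comparison with the Existing Literature}

\subsection{Manski (1990), Heckman and Vytlacil (2001) and Bai et al.\ (2026)}

Manski's bounds on $E[Y_k]$ are
\begin{equation}\label{eq:manski}
\Big[\,y_L+\sup_zE[(Y-y_L)D_k\mid Z=z],\ \ y_U-\sup_zE[(y_U-Y)D_k\mid Z=z]\,\Big].
\end{equation}
Heckman and Vytlacil (2001) show that the binary selection model does not improve on them. Bai et al.\ (2026) extend this conclusion to multivalued treatments under generalized monotonicity, which requires a most favorable instrument value for each treatment. They also show by examples that selection models without this property can have identifying power.

In model \eqref{eq:model}, a most favorable value corresponds to a greatest element of $\mathcal Q_k$, that is, a point $q^*\in\mathcal Q_k$ with $q\le q^*$ for all $q\in\mathcal Q_k$. Theorem \ref{th:three} and its extension in Section 6 give the exact identifying power when there is no such point.

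\begin{proposition}\label{pr:manski}
Let $K\ge3$, and let Assumptions \ref{as:ind}--\ref{as:bdd} and \ref{as:convex} hold. If $\mathcal Q_k$ has a greatest element, the sharp bounds on $E[Y_k]$ equal \eqref{eq:manski}. If it has none, $U$ has a positive density, and $y_L<E[Y_k\mid U]<y_U$ almost surely, then both sharp bounds are strictly tighter than \eqref{eq:manski}.
\end{proposition}

At a greatest element, $\mathcal Q_k$ has $d\ge2$ independent supporting hyperplanes. Hence no treatment has one when the boundary of $\mathcal R$ is smooth. The gain can be large. In the example of Appendix \ref{ap:example}, every ATE is point identified, while Manski's bounds cover at least a fraction $1-2/K$ of its logical range.

\subsection{Heckman et al.\ (2008), Lee and Salani\'e (2018) and Tsuda (2022)}

Heckman et al.\ (2008) use limits of the instruments at which some alternatives are never chosen. Lee and Salani\'e (2018) recover the ATE by integrating the MTE, under the condition that the thresholds cover the whole range of the unobservables. Our condition $n_j=n_k=0$ is necessary as well as sufficient, and it concerns identified quantities.

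Tsuda (2022) identifies the MTE of model \eqref{eq:model} inside the support, and Mountjoy (2022) identifies effects on individual margins from related flows. We use the same kind of derivatives. What is new is the way they are added up, which reaches agents whose $U$ lies far outside $\mathcal R$, and the conclusion that the sum exhausts the information in the data about the ATE.

\subsection{Kamat et al.\ (2023)}

Building on Mogstad et al.\ (2018), Kamat et al.\ (2023) compute sharp bounds on many parameters in multivalued selection models with discrete instruments. They assume that the selection model is identified up to a finite-dimensional parameter, and they solve linear programs for each of its values. We need continuous instruments and focus on marginal distributions. In return, the distribution of $U$ is unrestricted and the bounds are explicit.

\section{Generalization}

We now allow any $K\ge3$. We consider convex supports, nonconvex supports and a single instrument in turn.

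\subsection{Convex Supports}

Fix $k$ and any reference point $q^\circ\in\mathbb R^d$. For $S\subset\{1,\dots,d\}$ and $s\in\mathbb R^S$, let $\pi_S(s)$ be the point of $\{q\in\mathcal Q_k:q_S\ge s\}$ closest to $q^\circ$, whenever this set is nonempty. Let
\[
B_S:=\{s:\ \pi_S(s)\text{ exists and }\pi_S(s)_S=s\}
\]
be the set where all the constraints hold with equality. These objects depend only on the support and on $q^\circ$. Let $\partial_SM_k^G$ be the mixed derivative taken once in each coordinate of $S$, in the version that is continuous in the other coordinates.

\begin{theorem}\label{th:gen}
Let Assumptions \ref{as:ind}--\ref{as:bdd} hold, and let $\mathcal R$ be convex with nonempty interior, possibly unbounded. Then each $\nu_k$ is point identified by
\begin{equation}\label{eq:gen}
\int G\,d\nu_k=M_k^G(\pi_\emptyset)+\sum_{S\ne\emptyset}\int_{B_S}\partial_SM_k^G(\pi_S(s))\,ds,
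\end{equation}
where $\pi_\emptyset$ is the point of $\mathcal Q_k$ closest to $q^\circ$. Parts (b) and (c) of Theorem \ref{th:three} hold for all $K$ treatments.
\end{theorem}

Think of $q^\circ$ as the status quo, and give each ever-taker the smallest change of policy that makes her willing to take $k$. After this change she is indifferent between $k$ and the rivals in some set $S$, and she strictly prefers $k$ to the rest. The term indexed by $S$ collects these agents. Only the term with $S=\{1,\dots,d\}$ involves the derivative that identifies the MTE.

The proof uses only the representation $D_k=1\{V_k<Q_k(Z)\}$. It therefore applies to any treatment defined by an intersection of threshold-crossing conditions, provided that $V_k$ has a density and $\mathcal Q_k$ is convex with nonempty interior. Examples are the final nodes of a sequential choice model and the treated state of a double hurdle model.

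\subsection{Nonconvex Supports}

Write $\partial:=\partial_1\cdots\partial_d$. We define the set of \emph{corners} $\mathcal C_k$ as the support of the distributional derivative $\partial1_{\mathcal A_k}$. Equivalently, $x\notin\mathcal C_k$ if $\int_{\mathcal A_k}\partial\varphi=0$ for every smooth $\varphi$ supported in a small neighborhood of $x$. For $K=3$, the corners are the boundary points of $\mathcal A_k$ near which the boundary is not a horizontal or vertical segment. They include the inner corners of a staircase. For finite unions of orthants, the corners are the points that remain in the inclusion--exclusion formula after cancellation, as in Giglio and Wynn (2004).

\begin{assumption}[Regular Support]\label{as:seg}
$\mathcal R$ is compact. Each of its points has an open neighborhood $N$ and a vector $w$ such that $x+tw$ is interior to $\mathcal R$ for all $x\in\mathcal R\cap N$ and $t\in(0,1]$.
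\end{assumption}

\begin{assumption}[Nondegeneracy]\label{as:nondeg}
There is a nondegenerate distribution $H$ on $\mathcal Y$ with the following property. For each compact $C\subset\mathbb R^d$ there is $c>0$ such that $\Pr(U\in du,Y_k\in dy)\ge c\,du\,H(dy)$ on $C\times\mathcal Y$.
\end{assumption}

Assumption \ref{as:seg} holds for the closure of any bounded open set with Lipschitz boundary. Assumption \ref{as:nondeg} concerns only the true structure. For a binary outcome, it holds when $U$ has a positive continuous density and $E[Y_k\mid U]$ is continuous with values in $(0,1)$.

\begin{theorem}\label{th:corner}
Let Assumptions \ref{as:ind}--\ref{as:bdd} and \ref{as:seg} hold.
\begin{enumerate}
\item[(a)] If $\mathcal C_k\subset\mathcal Q_k$, then $\nu_k$ is point identified, and the identified set of $E[Y_k]$ is $[e_k+n_ky_L,\ e_k+n_ky_U]$. If the inclusion holds for every $k$, parts (b) and (c) of Theorem \ref{th:three} hold.
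\item[(b)] If $\mathcal C_k\not\subset\mathcal Q_k$ and Assumption \ref{as:nondeg} holds, then $\nu_k$ is not point identified. The identified set of $E[Y_k]$ contains an interval longer than $n_k(y_U-y_L)$.
\end{enumerate}
\end{theorem}

Thus the shape of the support alone decides whether never-takers are the only source of ambiguity. In case (b), applying \eqref{eq:gen} to a closed convex subset of the support with nonempty interior still gives valid bounds.

\subsection{A Single Instrument}

When the support is a segment, we cannot separate inflows from outflows by varying one threshold at a time.

\begin{assumption}[Single Index]\label{as:single}
$R(Z)=r^\circ-aT$ for vectors $r^\circ,a\in\mathbb R^d$ and a known function $T$ of $Z$ with support $[0,1]$. In the true structure, each $(Y_k,U)$ has a density with respect to the product of a $\sigma$-finite measure $\rho$ and Lebesgue measure.
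\end{assumption}

The density condition is automatic for discrete outcomes. Let $m_k(t,y)$ be the density of $\Pr(Y\in dy,D=k\mid T=t)$ with respect to $\rho$. The proof shows that it has a version that is absolutely continuous in $t$. Define
\[
\underline\nu_k(dy):=\Big[m_k(0,y)+\int_0^1\big(\partial_tm_k(t,y)\big)^+dt\Big]\rho(dy).
\]

\begin{theorem}\label{th:single}
Let Assumptions \ref{as:ind}--\ref{as:bdd} and \ref{as:single} hold. Whether or not $r^\circ$ and $a$ are known, parts (b) and (c) of Theorem \ref{th:three} hold with $\nu_k$ replaced by $\underline\nu_k$ throughout, including in the definitions of $n_k$ and $e_k$.
\end{theorem}

The positive part of the net flow now takes the place of the gross inflow in \eqref{eq:three}. The density of $\underline\nu_k$ is at least $\sup_tm_k(t,y)$, the envelope used by Kitagawa (2021) under independence alone. It is strictly larger when $m_k(\cdot,y)$ falls and later rises.

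\section{Conclusion}

We derive sharp bounds on average treatment effects in the multinomial selection model with limited instrument support. On a convex support with nonempty interior, the flows across treatment margins identify the outcomes of all ever-takers, and only the never-takers remain unknown. We also characterize the regular supports with this property and solve the case of a single index. We do not obtain the sharp bounds when the support misses a corner, or when $K\ge4$ and its dimension lies strictly between $1$ and $K-1$. Estimation, which involves derivatives near the boundary of the support, is also left for future work.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Adams, R. A. and Fournier, J. J. F. (2003), \emph{Sobolev Spaces}, 2nd ed., Academic Press.
\item Allen, R. and Rehbeck, J. (2019), ``Identification with Additively Separable Heterogeneity,'' \emph{Econometrica}, 87, 1021--1054.
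\item Bai, Y., Huang, S., Moon, S., Shaikh, A. M., and Vytlacil, E. J. (2026), ``On the Identifying Power of Generalized Monotonicity for Average Treatment Effects,'' \emph{Journal of the American Statistical Association}.
\item Giglio, B. and Wynn, H. P. (2004), ``Monomial Ideals and the Scarf Complex for Coherent Systems in Reliability Theory,'' \emph{Annals of Statistics}, 32, 1289--1311.
\item Heckman, J. J., Urzua, S., and Vytlacil, E. (2008), ``Instrumental Variables in Models with Multiple Outcomes: The General Unordered Case,'' \emph{Annales d'\'Economie et de Statistique}, 91/92, 151--174.
\item Heckman, J. J. and Vytlacil, E. J. (1999), ``Local Instrumental Variables and Latent Variable Models for Identifying and Bounding Treatment Effects,'' \emph{Proceedings of the National Academy of Sciences}, 96, 4730--4734.
\item Heckman, J. J. and Vytlacil, E. J. (2001), ``Instrumental Variables, Selection Models, and Tight Bounds on the Average Treatment Effect,'' in \emph{Econometric Evaluation of Labour Market Policies}, eds.\ Lechner, M. and Pfeiffer, F., Physica, 1--15.
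\item Kamat, V., Norris, S., and Pecenco, M. (2023), ``Identification in Multiple Treatment Models under Discrete Variation,'' arXiv:2307.06174.
\item Kitagawa, T. (2021), ``The Identification Region of the Potential Outcome Distributions under Instrument Independence,'' \emph{Journal of Econometrics}, 225, 231--253.
\item Kline, P. and Walters, C. R. (2016), ``Evaluating Public Programs with Close Substitutes: The Case of Head Start,'' \emph{Quarterly Journal of Economics}, 131, 1795--1848.
\item Lee, S. and Salani\'e, B. (2018), ``Identifying Effects of Multivalued Treatments,'' \emph{Econometrica}, 86, 1939--1963.
\item Manski, C. F. (1990), ``Nonparametric Bounds on Treatment Effects,'' \emph{American Economic Review}, 80, 319--323.
\item Mogstad, M., Santos, A., and Torgovitsky, A. (2018), ``Using Instrumental Variables for Inference about Policy Relevant Treatment Parameters,'' \emph{Econometrica}, 86, 1589--1619.
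\item Mountjoy, J. (2022), ``Community Colleges and Upward Mobility,'' \emph{American Economic Review}, 112, 2580--2630.
\item Tsuda, T. (2022), ``Treatment Effects with Multidimensional Unobserved Heterogeneity: Identification of the Marginal Treatment Effect,'' arXiv:2209.11444.
\end{list}

\appendix

\section{Proofs and Auxiliary Results}

When $k$ is fixed, we drop it from $\mathcal Q_k$, $\mathcal A_k$ and $\mathcal C_k$. For $h\in L^1(\mathbb R^d)$ and $S\subset\{1,\dots,d\}$, define
\[
M[h](q):=\int_{v<q}h(v)\,dv,\qquad M_S[h](s,u):=\int_{w<u}h(s,w)\,dw,
\]
where $s$ collects the coordinates in $S$, and $u$ and $w$ collect the others. Thus $M_\emptyset[h]=M[h]$ and $M_{\{1,\dots,d\}}[h]=h$. By Fubini's theorem, $M_S[h]$ is the weak derivative $\partial_SM[h]$. It is continuous in $u$ for almost every $s$, and it is the version meant in the text.

Let $f$ be the density of $V_k$, and put $h_G(v):=E[G(Y_k)\mid V_k=v]f(v)$. Then $M_k^G=M[h_G]$ and $\int G\,d\nu_k=\int_{\mathcal A}h_G$. We call $\mathcal Q$ \emph{determining} if, for every $h\in L^1(\mathbb R^d)$,
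\[
M[h]=0\text{ on }\mathcal Q\quad\Longrightarrow\quad\int_{\mathcal A}h=0.
\]

\subsection{Auxiliary Results}

\begin{lemma}\label{le:sharp}
Let Assumptions \ref{as:ind}--\ref{as:bdd} hold.
\begin{enumerate}
\item[(i)] Given any structure and any distributions $H_0,\dots,H_{K-1}$ on $\mathcal Y$, there is an observationally equivalent structure in which each $Y_k$ has distribution $\nu_k+n_kH_k$.
\item[(ii)] If $\mathcal Q_k$ is determining, then $\nu_k$ is point identified, and the identified set of $E[Y_k]$ is $[e_k+n_ky_L,e_k+n_ky_U]$. If every $\mathcal Q_k$ is determining, parts (b) and (c) of Theorem \ref{th:three} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the event $\{V_k\notin\mathcal A_k\}$, replace $Y_k$ by an independent draw from $H_k$. This event depends only on $U$, so Assumption \ref{as:ind} still holds. Because $Q_k(Z)\in\mathcal Q_k$ almost surely, $D_k=1$ implies $V_k\in\mathcal A_k$ almost surely. Hence $(Y,D,Z)$ is unchanged.

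(ii) Take two observationally equivalent structures, with functions $h_G$ and $\tilde h_G$. By \eqref{eq:M}, $M[h_G-\tilde h_G]=0$ on $\mathcal Q_k$. Hence $\int_{\mathcal A}h_G=\int_{\mathcal A}\tilde h_G$ for every $G$, and the two structures have the same $\nu_k$. In each of them, the distribution of $Y_k$ is $\nu_k$ plus a nonnegative measure of mass $n_k$. By (i), all such measures can occur, and they can be chosen separately for different $k$. The mean of $H_k$ ranges over $[y_L,y_U]$, which gives the stated intervals.
\end{proof}

\begin{lemma}\label{le:deriv}
Let $\mathcal Q$ be closed and convex with nonempty interior $\mathcal Q^\circ$, and let $M[h]=0$ on $\mathcal Q$. Then, for each nonempty $S$ and almost every $s\in\mathbb R^S$, we have $M_S[h](s,u)=0$ for all $u$ with $(s,u)\in\mathcal Q$.
\end{lemma}

\begin{proof}
Fix a rational vector $u$ and an open box $I\subset\mathbb R^S$ with rational vertices such that $I\times\{u\}\subset\mathcal Q$. The integral of $M_S[h](\cdot,u)$ over a closed box in $I$ is an alternating sum of values of $M[h]$ on $I\times\{u\}$, so it is zero. Hence $M_S[h](\cdot,u)=0$ almost everywhere on $I$.

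There are countably many pairs $(u,I)$. Therefore, for $s$ outside one null set, $h(s,\cdot)$ is integrable and $M_S[h](s,u)=0$ for all rational $u$ with $(s,u)\in\mathcal Q^\circ$. By continuity in $u$, the function vanishes on the closure of the section $\{u:(s,u)\in\mathcal Q^\circ\}$.

If this section is nonempty, its closure is $\{u:(s,u)\in\mathcal Q\}$, because the segment from a point of $\mathcal Q^\circ$ to a point of $\mathcal Q$ lies in $\mathcal Q^\circ$ except possibly for its end. If it is empty while the section of $\mathcal Q$ is not, then $s$ lies on the boundary of the projection of $\mathcal Q^\circ$. This projection is convex, so its boundary is a null set. When $S=\{1,\dots,d\}$, the same argument applies with $u$ omitted.
\end{proof}

\subsection{Proof of Theorem \ref{th:three}}

\begin{proof}
The function $b$ is concave and upper semicontinuous on a compact interval, so it is continuous. It is nonincreasing on $[s_0,s_1]$. Hence $\mathcal A$ is the disjoint union
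\[
\{v_1<s_0,\ v_2<b(s_0)\}\ \cup\ \{s_0\le v_1<s_1,\ v_2<b(v_1)\}.
\]
For every $h\in L^1$, Fubini's theorem gives
\[
\int_{\mathcal A}h=M[h](s_0,b(s_0))+\int_{s_0}^{s_1}M_{\{1\}}[h](s,b(s))\,ds.
\]
Taking $h=h_G$ yields \eqref{eq:three}. All the points $(s,b(s))$ lie in $\mathcal Q$. By Lemma \ref{le:deriv}, the right-hand side is zero whenever $M[h]=0$ on $\mathcal Q$. Thus $\mathcal Q$ is determining, and Lemma \ref{le:sharp} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:thr}}

\begin{proof}
For $r\in\mathbb R^d$ and $r_0=0$, let $W(r):=E[\max_k(U_k-r_k)-\max_kU_k]$. The integrand is bounded by $\max_k|r_k|$ and is Lipschitz in $r$, and ties have probability zero. By dominated convergence, $W$ is continuously differentiable, and $-\partial W/\partial r_k$ is the probability of choosing $k$ at thresholds $r$.

The map $R$ is a diffeomorphism of $\mathcal Z^\circ$ onto an open set. On that set, $-\nabla W=(P_1,\dots,P_d)\circ R^{-1}$ is continuously differentiable, so the Hessian of $W$ is symmetric. This means
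\[
\frac{\partial P_j/\partial z_k}{R_k'(z_k)}=\frac{\partial P_k/\partial z_j}{R_j'(z_j)},
\]
which is \eqref{eq:ratio}.

Let $(\tilde R,\tilde U)$ generate the same propensity scores. By \eqref{eq:ratio}, the positive ratios $\tilde R_k'(z_k)/R_k'(z_k)$ are equal for all $k$ at each $z\in\mathcal Z^\circ$. Their common value depends only on $z_1$ and also only on $z_2$. It is therefore locally constant, and it equals a constant $c>0$ because $\mathcal Z^\circ$ is connected. Hence $\tilde R=cR+\beta$ on the support of $Z$ for some vector $\beta$. Replacing $(\tilde R,\tilde U)$ by $(R,(\tilde U-\beta)/c)$ changes neither the choices nor the potential outcomes.
\end{proof}

\subsection{Proof of Proposition \ref{pr:manski}}

\begin{proof}
Let $G(y)=y-y_L$. By Theorem \ref{th:gen}, the sharp lower bound is $y_L+\int_{\mathcal A}h_G$. Manski's lower bound is $y_L+\max_{q\in\mathcal Q}M[h_G](q)$. If $q^*$ is a greatest element, then $\mathcal A=\{v<q^*\}$, and the two agree because $h_G\ge0$.

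Otherwise, let $q^*$ attain the maximum. Some $q\in\mathcal Q$ has $q_i>q_i^*$ for some $i$, so $\mathcal A\setminus\{v\le q^*\}$ is a nonempty open set. Under the stated conditions, $h_G>0$ almost everywhere. Hence $\int_{\mathcal A}h_G>M[h_G](q^*)$. For the upper bound, use $G(y)=y_U-y$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gen}}

\begin{proof}
Being a support, $\mathcal Q$ is closed. Since it is also convex, $\pi_S(s)$ is unique whenever it exists. Its domain is $\sigma$-compact. On that domain, $\pi_S$ is the pointwise limit as $n\to\infty$ of the continuous maps
\[
s\mapsto\arg\min_{q\in\mathcal Q}\big\{|q-q^\circ|^2+n|(s-q_S)^+|^2\big\}.
\]
Hence $\pi_S$ and $B_S$ are Borel measurable.

Let $\mathcal A':=\{v:v\le q\text{ for some }q\in\mathcal Q\}$. If $v\in\mathcal A'$, then $v-\varepsilon(1,\dots,1)\in\mathcal A$ for every $\varepsilon>0$. Thus each line in the direction $(1,\dots,1)$ meets $\mathcal A'\setminus\mathcal A$ in at most one point, and $\mathcal A'\setminus\mathcal A$ is a null set.

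We claim that $\mathcal A'$ is the disjoint union, over all $S\subset\{1,\dots,d\}$, of the cells
\[
E_S:=\{v:\ v_S\in B_S,\ v_{-S}<\pi_S(v_S)_{-S}\},
\]
where $E_\emptyset:=\{v<\pi_\emptyset\}$. For $v\in\mathcal A'$, let $p(v)$ be the point of $\{q\in\mathcal Q:q\ge v\}$ closest to $q^\circ$, and let $S(v):=\{i:p(v)_i=v_i\}$.

First, take $v\in\mathcal A'$ and put $S=S(v)$. The constraints outside $S$ are slack at $p(v)$. Hence $p(v)$ is a local minimizer of the distance to $q^\circ$ on the convex set $\{q\in\mathcal Q:q_S\ge v_S\}$. A local minimizer of a convex function on a convex set is global, so $p(v)=\pi_S(v_S)$. It follows that $v_S\in B_S$ and $v\in E_S$.

Conversely, take $v\in E_S$ and put $p=\pi_S(v_S)$. Then $p\in\mathcal Q$ and $p\ge v$, so $v\in\mathcal A'$. The point $p$ is closest to $q^\circ$ in a set that contains $\{q\in\mathcal Q:q\ge v\}$, so $p=p(v)$. By the definition of $E_S$, we have $p_S=v_S$ and $p_{-S}>v_{-S}$. Hence $S=S(v)$, and $v$ belongs to no other cell. This proves the claim.

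For every $h\in L^1$, we integrate over each cell, first with respect to $v_{-S}$, and obtain
\[
\int_{\mathcal A}h=M[h](\pi_\emptyset)+\sum_{S\ne\emptyset}\int_{B_S}M_S[h](\pi_S(s))\,ds.
\]
Taking $h=h_G$ yields \eqref{eq:gen}. For $s\in B_S$, the point $\pi_S(s)$ lies in $\mathcal Q$, and its coordinates in $S$ equal $s$. By Lemma \ref{le:deriv}, every term on the right-hand side vanishes when $M[h]=0$ on $\mathcal Q$. Thus $\mathcal Q$ is determining, and Lemma \ref{le:sharp} applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:corner}}

\begin{proof}
We first prove (a) by showing that $\mathcal Q$ is determining. The argument uses the translation device for domains with the segment property (Adams and Fournier, 2003, Chapter 3). Because $\mathcal C\subset\mathcal Q$,
\begin{equation}\label{eq:off}
\int_{\mathcal A}\partial\varphi=0
\end{equation}
for every smooth $\varphi$ with compact support disjoint from $\mathcal Q$. By mollification, \eqref{eq:off} also holds for every integrable $\varphi$ with such a support whose weak derivative $\partial\varphi$ is integrable.

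Assumption \ref{as:seg} is preserved by invertible linear maps, so it holds for $\mathcal Q$. Cover $\mathcal Q$ by finitely many of its neighborhoods $N_i$, with vectors $w_i$. Choose smooth functions $\chi_i$ with compact support in $N_i$ such that $\chi:=\sum_i\chi_i$ equals one near $\mathcal Q$. The product rule gives
\[
\partial(\chi_iM[h])=\sum_S(\partial_{-S}\chi_i)\,M_S[h].
\]
On any bounded box, the $L^1$ norm of $M_S[h]$ is at most a constant times $\|h\|_1$. Hence $h\mapsto\partial(\chi_iM[h])$ is a bounded linear map on $L^1$.

We next show that, for every $h\in L^1$,
\begin{equation}\label{eq:local}
\int_{\mathcal A}h=\int_{\mathcal A}\partial(\chi M[h]).
\end{equation}
By continuity, it suffices to consider smooth $h$ with compact support. Then the support of $M[h]$ is bounded below in every coordinate, while $\mathcal A$ is bounded above. Hence the intersection of this support with the closure of $\mathcal A$ is compact. Let $\zeta$ be smooth, compactly supported and equal to one near this intersection. The function $\varphi:=\zeta(1-\chi)M[h]$ has compact support disjoint from $\mathcal Q$, and it equals $(1-\chi)M[h]$ on the open set $\mathcal A$. Since $\partial M[h]=h$, equation \eqref{eq:off} gives \eqref{eq:local}.

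Now suppose that $M[h]=0$ on $\mathcal Q$, and put $\varphi_i:=\chi_iM[h]$. Its support is a compact subset of $N_i$ that misses the interior of $\mathcal Q$. For small $t>0$, every point $x$ in the support of $\varphi_i(\cdot+tw_i)$ lies in $N_i$, and $x+tw_i$ is not interior to $\mathcal Q$. By Assumption \ref{as:seg}, $x\notin\mathcal Q$. Hence \eqref{eq:off} applies to $\varphi_i(\cdot+tw_i)$. Translation is continuous in $L^1$, so letting $t\to0$ gives $\int_{\mathcal A}\partial\varphi_i=0$. Summing over $i$ and using \eqref{eq:local}, we obtain $\int_{\mathcal A}h=0$. Part (a) follows from Lemma \ref{le:sharp}.

For (b), some corner lies outside the closed set $\mathcal Q$. Hence there is a smooth $\varphi$, with compact support disjoint from $\mathcal Q$, such that $\eta:=\partial\varphi$ satisfies $\int_{\mathcal A}\eta\ne0$. Note that $M[\eta]=\varphi=0$ on $\mathcal Q$. Let $\bar y$ and $\sigma^2>0$ be the mean and variance of $H$. Add the signed measure
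\[
\varepsilon\,\eta(v)(y-\bar y)\,dv\,H(dy)
\]
to the distribution of $(V_k,Y_k)$. By Assumption \ref{as:nondeg}, the result is a probability distribution for all $\varepsilon$ in an interval around zero, and its $V_k$-marginal is unchanged. Keep the distribution of $Y_j$ given $U$ for each $j\ne k$, and make the potential outcomes independent given $U$.

The observed distribution depends on the structure only through the functions $M_j^G$ on $\mathcal Q_j$. These are unchanged because $M[\eta]=0$ on $\mathcal Q$. The share $n_k$ is also unchanged, but $e_k$ moves by $\varepsilon\sigma^2\int_{\mathcal A}\eta$. Hence $\nu_k$ is not identified. Applying Lemma \ref{le:sharp}(i) for each $\varepsilon$ produces an interval of values of $E[Y_k]$ longer than $n_k(y_U-y_L)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:single}}

\begin{proof}
Put $a_0=r_0^\circ=0$. The utility of treatment $k$ at $T=t$ is the line $W_k+a_kt$, where $W_k:=U_k-r_k^\circ$. As $t$ increases, an agent moves only to treatments with strictly larger slopes, so she enters each treatment at most once. Her switching times are of the form $(W_i-W_j)/(a_j-a_i)$ and have densities.

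We first show that the bounds are valid. In any structure, let $\mathrm{In}_k$ be the measure on $(0,1)\times\mathcal Y$ that describes the time of entry into $k$ and the value of $Y_k$. Define $\mathrm{Out}_k$ in the same way for exits. Then
\[
\Pr(Y\in B,D=k\mid T=t)=\Pr(Y\in B,D=k\mid T=0)+(\mathrm{In}_k-\mathrm{Out}_k)((0,t]\times B),
\]
so $\mathrm{In}_k-\mathrm{Out}_k$ is identified. In the true structure, Assumption \ref{as:single} implies that these two measures have densities $\alpha_k$ and $\beta_k$ with respect to $dt\,\rho(dy)$. Hence $m_k(\cdot,y)$ can be taken nonnegative and absolutely continuous, with derivative $g_k:=\alpha_k-\beta_k$.

In any observationally equivalent structure, $\mathrm{Out}_k\ge0$ and $\mathrm{In}_k\ge0$ imply $\mathrm{In}_k\ge g_k^+\,dt\,\rho(dy)$. The agents who start in $k$ are distinct from those who enter later. Hence the distribution of $Y_k$ is at least $\underline\nu_k$ as a measure.

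For sharpness, we build a structure with entry densities $g_k^+$ and exit densities $g_k^-$. Let $\lambda_{ij}(t)$ be the true density of switches from $i$ to $j$, which is zero unless $a_i<a_j$. Fix $t$ and $k$, and put
\[
I:=\sum_i\lambda_{ik}=\int\alpha_k\,d\rho,\qquad O:=\sum_j\lambda_{kj}=\int\beta_k\,d\rho,\qquad c:=\int\min(\alpha_k,\beta_k)\,d\rho.
\]
If $c>0$, add $c\lambda_{ik}\lambda_{kj}/(IO)$ to each $\lambda_{ij}$. Then multiply each $\lambda_{ik}$ by $1-c/I$ and each $\lambda_{kj}$ by $1-c/O$. This lowers the total inflow and outflow of $k$ by $c$, leaves those of every other treatment unchanged, and creates flows only toward larger slopes. After doing this for each $k$ in turn, we have
\begin{equation}\label{eq:flows}
\sum_i\lambda_{ik}(t)=\int g_k^+(t,y)\,\rho(dy),\qquad\sum_j\lambda_{kj}(t)=\int g_k^-(t,y)\,\rho(dy).
\end{equation}

Consider the following process on pairs $(k,y)$. It starts with density $m_k(0,y)$ and leaves $(k,y)$ with hazard rate $\kappa:=g_k^-/m_k$. On leaving $k$ at time $t$, it moves to $j$ with probability proportional to $\lambda_{kj}(t)$, and it draws a new outcome with density proportional to $g_j^+(t,\cdot)$.

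We check that this process reproduces the data. Fix $(k,y)$ and drop both from the notation. Since $g=0$ almost everywhere on $\{m=0\}$, only times with $m>0$ matter for entry and exit. Let $\Gamma(s,t):=\exp(-\int_s^t\kappa)$ if $m>0$ on $[s,t]$, and $\Gamma(s,t):=0$ otherwise. Where $m>0$, we have $(\log m)'\ge-\kappa$. Hence $\Gamma(s,t)\to0$ as $t$ approaches the first zero of $m$ after $s$, and exit times have densities. Moreover,
\[
\frac{d}{ds}\big[m(s)\Gamma(s,t)\big]=g^+(s)\Gamma(s,t)
\]
on the component of $\{m>0\}$ that contains $t$. At the left end of this component, either $s=0$ or $m$ vanishes. Integration gives
\[
m(t)=m(0)\Gamma(0,t)+\int_0^tg^+(s)\Gamma(s,t)\,ds,
\]
and both sides are zero when $m(t)=0$.

Thus, if the entry density of $(k,y)$ is $g_k^+$, its occupation density is $m_k$ and its exit density is $\kappa m_k=g_k^-$. Conversely, by \eqref{eq:flows}, the entry density is $g_k^+$ whenever every treatment $i$ with a smaller slope has exit density $g_i^-$. Induction on the slopes shows that the occupation densities equal $m_k$ for all $k$.

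It remains to define the structure. If the process visits $k$, let $Y_k$ be the outcome attached to that visit. Otherwise, draw $Y_k$ from $H_k$. Then $Y_k$ has distribution $\underline\nu_k+(1-\underline\nu_k(\mathcal Y))H_k$.

Suppose that the process visits $k_1,\dots,k_n$, with switching times $t_1<\dots<t_{n-1}$. Put
\[
W_{k_1}:=0,\qquad W_{k_{l+1}}:=W_{k_l}-(a_{k_{l+1}}-a_{k_l})t_l.
\]
For each unvisited $j$, put $W_j:=-2\max_i|a_i|-\xi_j$, with independent exponential variables $\xi_j$. The highest of the lines $W_k+a_kt$ follows the process on $[0,1]$. Each switching time has a density given the past. Hence, given the sequence of visited treatments, the $d$ variables $t_l$ and $\xi_j$ have a joint density. The vector $U$ with $U_k:=W_k-W_0+r_k^\circ$ is an invertible affine function of them, so Assumption \ref{as:cont} holds. Drawing $Z$ independently gives the required structure, with the true values of $r^\circ$ and $a$. The bounds on the ATE follow by taking means.
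\end{proof}

\section{Point Identification with Small Propensity Scores}\label{ap:example}

Let $K\ge3$ and $\delta:=1/(2K)$. Each agent has a favorite treatment $J$, uniformly distributed on $\{0,\dots,K-1\}$. Her utility from treatment $k$ is
\[
1\{J=k\}+\varepsilon_k-c_k,
\]
where the $\varepsilon_k$ are uniform on $(0,\delta)$ and independent of each other and of $J$. The instruments are the fees $c$, with support $\{c\ge0:\sum_kc_k\le3/2\}$. After subtracting the utility of treatment 0, this is model \eqref{eq:model}, and Assumption \ref{as:convex} holds.

Every agent is an ever-taker of every treatment $k$. To see this, set $c_k=0$, set $c_J=1+\delta$ if $J\ne k$, and set all other fees to $\delta$. The fees sum to at most $1+(K-1)\delta<3/2$, and only treatment $k$ has positive utility. By Theorem \ref{th:gen}, every ATE is point identified.

On the other hand, an agent with favorite $j\ne k$ takes $k$ only if $c_j>1-\delta$. Since $2(1-\delta)>3/2$, at most one fee can be this high. Hence every propensity score is at most $2/K$ on the whole support. If the potential outcomes are independent of the utilities, the interval \eqref{eq:manski} therefore has length at least $(1-2/K)(y_U-y_L)$ for every treatment.

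\end{document}
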